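# Soundness of the uniform functional interpretation without tracking counter-witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Main Soundness Theorem of Ferreira and Oliva for the uniform functional interpretation with informative types. We replace each interpreted hypothesis by the infinite set of all its bounded instances. Counter-witness terms then disappear from the induction hypothesis, and the structural rules become properties of ordinary derivability. The required bounds are recovered from the fact that a derivation uses only finitely many hypotheses.

## 1. Introduction

A functional interpretation assigns to a formula $A$ a relation $A^a_b$ between a *witness* $a$ and a *challenge*, or counter-witness, $b$. Ferreira and Oliva [4] define such an interpretation with uniform quantifiers and an arbitrary interpretation of the atomic formulas. They then relativize the quantifiers to "type-informative" predicates. Their Main Soundness Theorem extracts terms from proofs for all interpretations obtained in this way.

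**Previous work.** The clause for implication is due to Diller and Nahm [2]. The uniform quantifier clauses appear in work of van den Berg, Briseid and Safarik [13], and Hadzihasanovic and van den Berg [5] study a uniform Diller–Nahm interpretation. Related general frameworks are given in [3, 9, 10], and a categorical account of the Diller–Nahm interpretation is in [7].

The proof in [4] reduces the main theorem to a Uniform Soundness Theorem, which is proved by induction on derivations. The induction carries a witness for the conclusion and, for every hypothesis, a term bounding the challenges to that hypothesis. These terms are recomputed rule by rule. The propositional rules are referred to [2].

All soundness proofs for Diller–Nahm-style interpretations that I know carry such terms, either explicitly or as components of morphisms. This includes the recent modular proof of Xu [14], which separates contraction from the affine rules. Uniform *realizability* has a much simpler soundness proof (Berger and Oliva [1]), but it has no challenges and does not give the bounds required here.

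**What is new.** The theorems are those of [4]. The contribution is a proof that follows the simple pattern of realizability and still gives the bounds. For a witness term $t$, consider the set of formulas

$$t:A\;=\;\{\,\forall b\in s\;A^t_b \;\mid\; s \text{ a witnessing term}\,\}.$$

The whole induction hypothesis for a sequent $\Gamma\Rightarrow A$ is:

> For every $u$ there is a $t$ such that $u:\Gamma\vdash t:A$.

It names no counter-witness term and imposes no condition on how $t$ depends on $u$. All unions of sets of challenges are formed in one short lemma, which does not depend on the shape of any formula.

Treating a filter of formulas as a single proposition is an old idea in categorical logic [8, 11], and [5] relates filter models to functional interpretations. The separation of a universal layer from an existential layer also occurs in Hofstra's decomposition of the Dialectica construction [6]. We use no result from these works and no earlier soundness theorem. The final relativization step is the same as in [4], where it is quoted as well known. We include its proof.

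## 2. Setting and statements

The setting is that of [4]. Lower-case letters may denote finite tuples, possibly empty. Application, abstraction, membership and the set operations act componentwise. Terms always have the types required by the context, and formulas are identified up to renaming of bound variables.

### The source theory

The language of $\mathbf S$ has the finite types over some ground types. Terms are built from variables and constants by application. The constants include the combinators and a constant of each ground type, so every type has a closed term. Formulas are built from relation symbols, including an equality $\equiv$ at each type, using $\bot,\wedge,\to,\forall,\exists$. (In [4], disjunction is defined using a Boolean type with non-logical axioms.)

The logic is the intuitionistic sequent calculus $\mathbf{G1i}$ with cut [12, §3.1], without disjunction. We read an empty succedent as $\bot$. The *basic axioms* are $x\equiv x$, the combinator equations, and

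$$C[x/z]\wedge x\equiv y\to C[y/z]\qquad(C\text{ quantifier-free}).$$

There may also be arbitrary *non-logical axioms*. We write $\Gamma\vdash_{\mathbf S}A$ if $\Gamma\Rightarrow A$ is derivable from the universal closures of the axioms.

### The target theory

The theory $\mathbf T$ is an intuitionistic or classical theory with equality. It contains the source terms and the combinator equations. It has a class of *witnessing types*, closed under $\to$ and under the formation of the type $\tau^*$ of non-empty finite sets. Each witnessing type has a closed term, and $\lambda$-abstraction is available at these types. We use three properties of the set operations:

- **(S1)** $b\in\{b\}$.
- **(S2)** $s\subseteq s\cup s'$ and $s'\subseteq s\cup s'$.
- **(S3)** $b\in s\to p\subseteq\bigcup_{b\in s}p$, where the variables $b$ may occur in $p$ but not in $s$.

A union indexed by a tuple is an iterated union. These properties are among the "basic set-theoretic properties" assumed in [4], whose proof uses them for equality, contraction and cut, respectively.

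We keep two disjoint stocks of variables, *source variables* and *witness variables*, even at types common to both languages. A *W-term* is built by application from witness variables and closed terms of witnessing type. In particular, **a W-term contains no source variable**. Below, $a,b,c,d$ are tuples of distinct witness variables, $f,g,p,q,s,t,u,v,w$ are tuples of W-terms, and $r$ is a source term.

For a set $\Phi$ of target formulas, $\Phi\vdash\varphi$ means that $\mathbf T$ proves that some finite conjunction of members of $\Phi$ implies $\varphi$. For a set $\Psi$, the notation $\Phi\vdash\Psi$ means that $\Phi\vdash\varphi$ for every $\varphi\in\Psi$. Commas on the left denote unions.

### The interpretation

We write $A^a_b$ for the formula $\langle A\rangle^a_b$ of [4], and abbreviate

$$A^t_{\in s}\;:=\;\forall b\in s\;A^t_b\qquad(b\text{ not in }t,s).$$

A *base interpretation* specifies a target formula $R(x)^a_b$, with free variables among $x,a,b$, for each relation symbol $R$. The formulas $x\equiv y$ and $\bot$ have empty tuples of witnesses and challenges, and are interpreted as $x=y$ and $\bot$. The remaining clauses are

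$$
\begin{aligned}
(A\wedge B)^{t,u}_{v,w}&:=A^t_v\wedge B^u_w, &\qquad (\forall x\,A)^t_v&:=\forall x\,A^t_v,\\
(A\to B)^{f,g}_{t,v}&:=A^t_{\in gtv}\to B^{ft}_v, &\qquad (\exists x\,A)^t_s&:=\exists x\,A^t_{\in s}.
\end{aligned}
$$

It is immediate from these clauses that every free source variable of $A^t_v$ is free in $A$, and that $(A[r/x])^t_v$ is $(A^t_v)[r/x]$.

A formula $A$ is *$\mathcal U$-interpretable* if $\vdash\forall b\,A^t_b$ for some closed $t$. For a list $\Gamma=H_1,\dots,H_n$, we write $\Gamma^a_{\in s}$ for the list of the formulas $(H_i)^{a_i}_{\in s_i}$.

**Theorem A (Uniform Soundness Theorem, [4, §2.2]).** *Suppose that the non-logical axioms of $\mathbf S$ are $\mathcal U$-interpretable. If $\Gamma\vdash_{\mathbf S}A$, then there are closed witnessing terms $s,t$ such that*

$$\Gamma^a_{\in sad}\;\vdash\;A^{ta}_d .$$

Now add a unary predicate $I$ at each source type, and fix a base interpretation of the enlarged language. The *relativization* $A^I$ is obtained from $A$ by replacing each $\forall y\,(\cdots)$ by $\forall y\,(I(y)\to\cdots)$ and each $\exists y\,(\cdots)$ by $\exists y\,(I(y)\wedge\cdots)$. The *$\mathcal I$-interpretation* of $A$ is $|A|^a_b:=(A^I)^a_b$. For a tuple $x$, the expression $I(x)$ denotes the list, or the conjunction, of the formulas $I(x_i)$.

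The base interpretation is *$\mathbf T$-sound and type-informative* if the following sentences are $\mathcal U$-interpretable:

- **(I1)** $I(k)$, for each source constant $k$.
- **(I2)** $\forall y^\sigma\,\forall h^{\sigma\to\tau}\,(I(y)\wedge I(h)\to I(hy))$, for all source types $\sigma,\tau$.
- **(I3)** $\forall x\,(I(x)\to E^I)$, for each non-logical axiom $E$ with free variables $x$.

**Theorem B (Main Soundness Theorem, [4, §3.1]).** *Suppose that the base interpretation is $\mathbf T$-sound and type-informative. If $\Gamma\vdash_{\mathbf S}A$, with free variables among $x$, then there are closed witnessing terms $q,s,t$ such that*

$$\forall e\in qacd\;|I(x)|^c_e,\quad \forall b\in sacd\;|\Gamma|^a_b\;\;\vdash\;\;|A|^{tac}_d .$$

## 3. Sets of bounded instances

Define

$$t:A\;:=\;\{\,A^t_{\in s}\mid s\text{ a tuple of W-terms}\,\}.$$

The bound $s$ may contain any witness variables. For $\Gamma=H_1,\dots,H_n$, let $u:\Gamma$ be the union of the sets $u_i:H_i$. Taking $s=\{v\}$ and using (S1), we get

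$$t:A\;\vdash\;A^t_v\qquad\text{for every }v. \tag{$*$}$$

**Lemma 1.**

**(a) One bound suffices.** *If $\Phi,\ t:A\vdash\varphi$, then $\Phi,\ A^t_{\in s}\vdash\varphi$ for some $s$.*

**(b) One fresh challenge suffices.** *If $u:\Gamma\vdash A^t_b$, and the variables $b$ do not occur in $u$ or $t$, then $u:\Gamma\vdash t:A$.*

*Proof.* (a) Only finitely many members of $t:A$ are used. Let $s$ be the union of their bounds, or any bound if none is used. By (S2), $A^t_{\in s}$ implies all of them.

(b) Fix $s$. Renaming $b$ maps the set $u:\Gamma$ into itself, so we may assume that $b$ does not occur in $s$. In the derivation of $A^t_b$, replace each hypothesis $H^w_{\in p}$ by $H^w_{\in p'}$, where $p'=\bigcup_{b\in s}p$. By (S3), the new hypothesis together with $b\in s$ implies the old one. So the new hypotheses prove $b\in s\to A^t_b$. They belong to $u:\Gamma$ and do not contain $b$ free. Generalizing over $b$ gives $u:\Gamma\vdash A^t_{\in s}$. ∎

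## 4. Proof of Theorem A

Call a sequent $\Gamma\Rightarrow A$ **valid** if for every $u$ there is a $t$ such that $u:\Gamma\vdash t:A$.

**Proposition 2.** *The initial sequents of the calculus are valid, and its rules preserve validity.*

*Proof.* **Structural rules.** These are inherited from $\vdash$. For $A\Rightarrow A$, take $t=u$. For left weakening, ignore the extra hypotheses. For contraction, give both copies of the formula the same terms. For cut, give the second premise the terms produced by the first, and use transitivity of $\vdash$.

**Rules that reduce to cuts.** We have the following entailments.

1. $\bot\;\vdash\;t:A$.
2. $t:A,\ u:B\;\vdash\;(t,u):A\wedge B$, and conversely.
3. $t:\forall x\,A\;\vdash\;t:A[r/x]$.
4. $t:A[r/x]\;\vdash\;t:\exists x\,A$.
5. $(f,g):A\to B,\ \ t:A\;\vdash\;ft:B$.

Indeed, by Lemma 1(b) it suffices to derive each right side at a fresh challenge, and by $(*)$ we may use the left side at any challenge. Items 1–3 are then immediate from the clauses. In item 4 we need $\exists x\,A^t_{\in d}$ for fresh $d$, and its instance $(A[r/x])^t_{\in d}$ is a member of the left side. In item 5 we need $B^{ft}_d$. By $(*)$ we have $A^t_{\in gtd}\to B^{ft}_d$, and the antecedent is a member of $t:A$.

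Hence the following sequents are valid:

$$
\begin{gathered}
\bot\Rightarrow A,\qquad A,B\Rightarrow A\wedge B,\qquad A\wedge B\Rightarrow A,\qquad A\wedge B\Rightarrow B,\\
\forall x\,A\Rightarrow A[r/x],\qquad A[r/x]\Rightarrow\exists x\,A,\qquad A\to B,\,A\Rightarrow B.
\end{gathered}
$$

With cut and contraction, they give L$\bot$, right weakening, R$\wedge$, L$\wedge$, L$\forall$, R$\exists$ and L$\to$.

Three rules remain. In each case we derive the conclusion at a fresh challenge, which suffices by Lemma 1(b).

**R$\forall$: from $\Gamma\Rightarrow A$ infer $\Gamma\Rightarrow\forall x\,A$, with $x$ not free in $\Gamma$.** Given $u$, the premise and $(*)$ provide $t$ such that $u:\Gamma\vdash A^t_d$, with $d$ fresh. The source variable $x$ is not free in $u:\Gamma$. Hence $u:\Gamma\vdash\forall x\,A^t_d$.

**L$\exists$: from $\Gamma,A\Rightarrow B$ infer $\Gamma,\exists x\,A\Rightarrow B$, with $x$ not free in $\Gamma,B$.** Given $u,w$, the premise provides $t$ such that $u:\Gamma,\ w:A\vdash t:B$. Take $d$ fresh. By $(*)$ and Lemma 1(a), there is an $s$ such that

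$$u:\Gamma,\ A^w_{\in s}\;\vdash\;B^t_d .$$

The variable $x$ can be free only in $A^w_{\in s}$, so we may replace this hypothesis by $\exists x\,A^w_{\in s}$. That formula is $(\exists x\,A)^w_s$, which follows from $w:\exists x\,A$ by $(*)$.

**R$\to$: from $\Gamma,A\Rightarrow B$ infer $\Gamma\Rightarrow A\to B$.** Given $u$, take variables $a$ not occurring in $u$. The premise provides $t$ such that $u:\Gamma,\ a:A\vdash t:B$. Take variables $d$ not occurring in $u,a,t$. By $(*)$ and Lemma 1(a), there is an $s$ such that

$$u:\Gamma\;\vdash\;A^a_{\in s}\to B^t_d .$$

Put $f=\lambda a.t$ and $g=\lambda ad.s$. Since $\mathbf T$ proves $fa=t$ and $gad=s$, we obtain $u:\Gamma\vdash(A\to B)^{f,g}_{a,d}$. The challenge $a,d$ is fresh for $u,f,g$, as required. ∎

**Proof of Theorem A.** If $E$ is $\mathcal U$-interpretable, then $\vdash t:E$ for some $t$, so $\Rightarrow E$ is valid. This covers the non-logical axioms. It also covers reflexivity and the combinator equations, which translate to theorems of $\mathbf T$. Equality in $\mathbf T$ gives

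$$t:C[x/z],\ x=y\;\vdash\;t:C[y/z],$$

so the sequent $C[x/z],\,x\equiv y\Rightarrow C[y/z]$ is valid. By Proposition 2, the universal closures of all axioms are valid, and hence so is $\Gamma\Rightarrow A$.

Apply validity to a tuple of variables $a$, obtaining $t_0$ with $a:\Gamma\vdash t_0:A$. Take variables $d$ not occurring in $a,t_0$. By $(*)$, and by Lemma 1(a) applied to each formula of $\Gamma$, there is an $s_0$ such that

$$\Gamma^a_{\in s_0}\;\vdash\;A^{t_0}_d .$$

Substitute closed terms for all free witness variables other than $a,d$. Then $s=\lambda ad.s_0$ and $t=\lambda a.t_0$ are closed and have the required property. ∎

## 5. Proof of Theorem B

Let $\mathbf S^I$ be the source theory in the enlarged language whose non-logical axioms are (I1)–(I3). By hypothesis, Theorem A applies to $\mathbf S^I$. It is therefore enough to show that

$$\Gamma^I,\ I(x)\;\vdash_{\mathbf S^I}\;A^I, \tag{$\dagger$}$$

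because the conclusion of Theorem A for this sequent is exactly the conclusion of Theorem B.

By (I1), (I2) and induction on $r$, the theory $\mathbf S^I$ derives $I(r)$ from the formulas $I(y)$ with $y$ a variable of $r$. Let $V$ be the set of all formulas $I(y)$, with $y$ any source variable. We show by induction on the derivation of $\Gamma\Rightarrow A$ that $\mathbf S^I$ derives $A^I$ from $\Gamma^I$ and finitely many members of $V$.

- *Axioms.* The non-logical axioms are covered by (I3). The closure of a basic axiom is a purely universal sentence, so it implies its own relativization.
- *Structural and propositional rules.* These commute with relativization.
- *L$\forall$ and R$\exists$, with term $r$.* Relativization commutes with substitution. The only additional premise needed is $I(r)$, which follows from $V$.
- *R$\forall$ and L$\exists$, with eigenvariable $y$ and active formula $B$.* The only member of $V$ containing $y$ is $I(y)$. Absorb it into the active formula, forming $I(y)\to B^I$ on the right or $I(y)\wedge B^I$ on the left. Then apply the same rule.

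Finally, for each remaining hypothesis $I(y)$ with $y$ not among $x$, substitute a closed term $r$ for $y$ and cut with $\vdash_{\mathbf S^I}I(r)$. This leaves $\Gamma^I$ and $A^I$ unchanged, and proves $(\dagger)$. ∎

**Restricted quantifiers.** The extended Main Soundness Theorem [4, §9] follows as it does there. It adds primitive restricted quantifiers, axiomatized as equivalent to $\forall z\,(B\to A)$ and $\exists z\,(B\wedge A)$, where $B=B(z,y)$. Their relativizations are defined to be $\forall z\,(B^I\to A^I)$ and $\exists z\,(B^I\wedge A^I)$. The sentences

$$\forall y\,\bigl(I(y)\to\forall z\,(B^I\to I(z))\bigr)$$

are assumed to be $\mathcal U$-interpretable, so we may add them to $\mathbf S^I$. Given $I(y)$, they make the guard $I(z)$ redundant next to $B^I$. Hence $\mathbf S^I$ proves the relativized closures of the new axioms. There are no new rules, so the proof above applies unchanged.

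## 6. Comparison with the earlier proof

Both proofs proceed by induction on derivations in the same calculus. They differ in what the induction has to carry.

| | Proof in [4] | Present proof |
|---|---|---|
| Induction hypothesis | Witness terms and a bounding term for each hypothesis, all closed, with prescribed arguments | Witness terms only, with no condition on their witness variables |
| Weakening, contraction, cut | Three new tuples of terms for each rule | Inherited from $\vdash$ |
| Equality axioms, L$\exists$, R$\exists$ | A new bound constructed in each case | No construction beyond $(*)$ and Lemma 1 |
| Propositional rules | Referred to [2] | Proved |
| Relativization | Quoted as well known | Proved |

For example, the cut rule in [4] starts from five tuples of terms and requires the construction and verification of

$$l\,aev=\bigcup_{d\in s\,e(qa)v}t\,ad,\qquad m\,aev=t'e(qa)v,\qquad p\,ae=r\,e(qa).$$

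Here it is transitivity of $\vdash$. Each of (S1), (S2) and (S3) is invoked exactly once, in Section 3, and that section uses no induction and no case analysis on rules or connectives.

The proof remains effective. By $(*)$ and Lemma 1(b), a statement $u:\Gamma\vdash t:A$ is certified by a single finite derivation of $A^t_b$ with $b$ fresh, and every step above transforms such certificates algorithmically. The counter-witnesses are read off from the hypotheses that a certificate uses. For instance, the entailment $a:A\vdash(a,a):A\wedge A$ is certified by deriving $A^a_b\wedge A^a_d$ from the two hypotheses with bounds $\{b\}$ and $\{d\}$. Lemma 1(a) returns $\{b\}\cup\{d\}$, which is the Diller–Nahm bound for contraction.

## References

1. U. Berger and P. Oliva, *Uniform realizability interpretations*, arXiv:2603.04009 (2026).
2. J. Diller and W. Nahm, *Eine Variante zur Dialectica-Interpretation der Heyting-Arithmetik endlicher Typen*, Arch. Math. Logik Grundlagenforsch. 16 (1974), 49–66.
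3. B. Dinis and P. Oliva, *A parametrised functional interpretation of Heyting arithmetic*, Ann. Pure Appl. Logic 172 (2021), 102940.
4. F. Ferreira and P. Oliva, *The uniform functional interpretation with informative types*, arXiv:2508.12781 (2025).
5. A. Hadzihasanovic and B. van den Berg, *Nonstandard functional interpretations and categorical models*, arXiv:1402.0784 (2014).
6. P. Hofstra, *The dialectica monad and its cousins*, in: Models, Logics, and Higher-Dimensional Categories, CRM Proc. Lecture Notes 53, Amer. Math. Soc., 2011.
7. J. M. E. Hyland, *Proof theory in the abstract*, Ann. Pure Appl. Logic 114 (2002), 43–78.
8. I. Moerdijk, *A model for intuitionistic non-standard arithmetic*, Ann. Pure Appl. Logic 73 (1995), 37–51.
9. P. Oliva, *Unifying functional interpretations*, Notre Dame J. Formal Logic 47 (2006), 263–290.
10. P. Oliva, *Uniform functional interpretations*, in: Computability in Europe 2025, Lecture Notes in Comput. Sci. 15764, 88–103.
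11. A. M. Pitts, *An application of open maps to categorical logic*, J. Pure Appl. Algebra 29 (1983), 313–326.
12. A. S. Troelstra and H. Schwichtenberg, *Basic Proof Theory*, Cambridge University Press, 1996.
13. B. van den Berg, E. Briseid and P. Safarik, *A functional interpretation for nonstandard arithmetic*, Ann. Pure Appl. Logic 163 (2012), 1962–1994.
14. C. Xu, *Information propagation and contraction in functional interpretations*, arXiv:2607.19723 (2026).
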